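\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\operatorname{GL}}

\title{$C^*$-irreducibility for non-normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the B\'edos--Omland characterization of $C^*$-irreducible inclusions of reduced twisted group $C^*$-algebras from normal subgroups to a class containing all subnormal subgroups, all commensurated subgroups and all subgroups of FC-hypercentral groups. We then prove that no characterization of this kind exists for arbitrary subgroups, even without a twist: $C^*$-irreducibility is complete coanalytic for countable groups, and $\Pi^1_1$-complete for finitely presented groups.
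\end{abstract}

\maketitle

\section{Introduction}

A unital inclusion $B\subseteq A$ of $C^*$-algebras is \emph{$C^*$-irreducible}, in the terminology of R\o rdam \cite{Rordam}, when all $C^*$-algebras lying between $B$ and $A$ are simple. This forces $B$ to be simple and $B'\cap A$ to be trivial \cite[Remark~3.8]{Rordam}. We are interested in what more is needed when $B=C_r^*(H,\sigma)$ and $A=C_r^*(G,\sigma)$, where $H$ is a subgroup of a discrete group $G$ and $\sigma$ is a two-cocycle on $G$.

B\'edos and Omland showed that nothing more is needed if $H$ is normal. Their main theorem \cite[Theorem~6.2]{BO} says that the inclusion is then $C^*$-irreducible exactly when $C_r^*(H,\sigma)$ is simple and a combinatorial condition, the relative Kleppner condition, holds. They also gave a non-normal subgroup for which this equivalence fails \cite[Remark~6.8]{BO}. For trivial $\sigma$, Li and Scarparo \cite{LS} extended the equivalence to commensurated subgroups. More recently, Hern\'andez Palomares and Mukohara \cite{HM} proved it for $C^*$-discrete inclusions with $B$ separable, which is the setting of commensurated subgroups of countable groups, and Kwa\'sniewski and Meyer \cite{KM} treated regular inclusions. For arbitrary subgroups, Bray and S\'eguin \cite{BS} characterized $C^*$-irreducibility by the faithfulness of all $H$-equivariant unital completely positive maps from $A$ into the continuous functions on the Furstenberg boundary of $H$. This condition still quantifies over all positive elements of $A$. One would like to replace it by an intrinsic one, comparable to the criteria for $C^*$-simplicity in \cite{Haa,Ken}.

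Our first result, Theorem~\ref{main-positive}, extends the characterization of B\'edos and Omland, together with their statement on the relative Dixmier property, to the subgroups that we call \emph{quasi-ascendant}. The cocycle and the cardinality of $G$ are arbitrary. The class contains every subgroup joined to $G$ by a possibly transfinite ascending chain of commensurated inclusions. A quasi-ascendant subgroup may meet one of its conjugates trivially, so the bimodules involved need not have finite index. As a consequence, for \emph{every} subgroup of an FC-hypercentral group, $C^*$-irreducibility is equivalent to the relative Kleppner condition alone (Corollary~\ref{FCH}).

Our second and principal result is that an intrinsic characterization for all subgroups does not exist. In Theorem~\ref{main-negative} we exhibit a countable group $G$ with a subgroup $H\simeq\F_3$ such that the intermediate groups $\Gamma$ for which $C_r^*(H)\subseteq C_r^*(\Gamma)$ is $C^*$-irreducible form a complete coanalytic, hence non-Borel, set. All intermediate groups are $C^*$-simple and icc relatively to $H$. So no condition formulated by quantifying over group elements, finite sets and rational numbers can be added to those of \cite{BO} to give a criterion valid in general. The obstruction persists for finitely presented groups, where $C^*$-irreducibility is $\Pi^1_1$-complete (Theorem~\ref{main-fp}).

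For the first result we use pseudo-expectations, as in \cite{PZ}, and the rigidity of completely bounded module maps on injective envelopes, an idea of Frank and Paulsen \cite{FP}. A lemma producing central vectors in $C^*$-correspondences takes the place of Kishimoto's theorem \cite{Kish}. For the second result we attach a group to every tree. When the tree is well-founded, we push states towards the trace by means of proximal actions, in the spirit of \cite{Haa,Ken}. An infinite branch instead gives rise to an invariant pure state. Trees enter through right-angled Artin groups; this device is also used, for a different problem, in \cite{Yumak}.

Section~\ref{prel} collects the known facts that we need, and Section~\ref{qa} introduces quasi-ascendant subgroups. The characterization is proved for twisted crossed products in Section~\ref{crossed} and specialized to twisted group $C^*$-algebras in Section~\ref{twisted}. Section~\ref{trees} contains the construction of groups from trees, and Section~\ref{general} draws the conclusions for arbitrary subgroups. The last two sections do not depend on Sections~\ref{qa}--\ref{twisted}.

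\section{Preliminaries}\label{prel}

We keep the notation of \cite{BO}. Thus $C_r^*(G,\sigma)$ is generated by unitaries $\lambda_\sigma(g)$, its canonical faithful trace is $\tau$, and
\[
\lambda_\sigma(h)\lambda_\sigma(g)\lambda_\sigma(h)^*=\widetilde\sigma(h,g)\lambda_\sigma(hgh^{-1}).
\]
The triple $(H\leq G,\sigma)$ satisfies the \emph{relative Kleppner condition} if $e$ is the only $g\in G$ that has a finite $H$-conjugacy class and satisfies $\widetilde\sigma(h,g)=1$ for all $h\in H$ commuting with $g$. This is equivalent to $C_r^*(H,\sigma)'\cap C_r^*(G,\sigma)=\C1$ \cite[Proposition~4.3]{BO}. For trivial $\sigma$ one says that $G$ is \emph{icc relatively to $H$}. We call $(H\leq G,\sigma)$ $C^*$-irreducible, and say that $(H,\sigma)$ is $C^*$-simple or has the unique trace property, when the associated inclusion or algebra has the corresponding property. A trivial cocycle is omitted. The canonical faithful conditional expectation associated with a subgroup $H$ is denoted by $E_H$.

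An inclusion $B\subseteq A$ has the \emph{relative Dixmier property} if for each $a\in A$ the closed convex hull of $\{uau^*:u\in\mathcal U(B)\}$ meets $\C1$.

Suppose that a group $S$ acts on a unital $C^*$-algebra $A$. As in \cite{BS}, a positive element $a$ is \emph{$S$-full} if some finite sum of translates of $a$ is invertible, and the action is \emph{strongly minimal} if all nonzero positive elements are $S$-full. By compactness of the state space, $a$ is $S$-full if and only if no state vanishes on its orbit. In particular, $a$ is $S$-full as soon as the closed convex hull of its orbit contains an $S$-full element. We will use two further facts.

\begin{itemize}
\item[(P1)] $H\leq G$ is $C^*$-irreducible if and only if the conjugation action of $H$ on $C_r^*(G)$ is strongly minimal. See \cite[Proposition~3.7]{Rordam} and \cite[Theorems~A and~B]{BS}.
\item[(P2)] Let $K$ be a nontrivial normal subgroup of a nonabelian free group $F$. For each finite $\mathcal E\subseteq F\setminus\{e\}$ and $\varepsilon>0$ there are $k_1,\dots,k_n\in K$ with $\|\frac1n\sum_i\lambda(k_igk_i^{-1})\|<\varepsilon$ for all $g\in\mathcal E$. See \cite{Ursu}, or \cite[Theorem~6.4 and Remark~6.5]{BO}.
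\end{itemize}

If $G$ acts on a compact space $X$, a state $\psi$ on $C(X)\rtimes_rG$ restricts to a probability measure $\mu_\psi$ on $X$.

\begin{itemize}
\item[(P3)] If $\mu_\psi$ is carried by a closed set $Z$ and $gZ\cap Z=\emptyset$, then $\psi(\lambda(g))=0$.
\end{itemize}
Indeed, pick $0\leq f\leq1$ with $f=1$ on $Z$ and $f\cdot(gf)=0$; then $\psi(\lambda(g))=\psi(f\lambda(g)f)=0$.

The \emph{compactification} of a countable simplicial tree is its set of vertices and ends, with the topology generated by the half-trees. It is compact and metrizable, see \cite{MS}. If the geodesics from a vertex $v$ to points $x_n$ start with pairwise distinct edges, then $x_n\to v$.

Finally, let $B$ be a simple unital $C^*$-algebra with injective envelope $I(B)$, and let $B\subseteq A$ be a unital inclusion. A \emph{pseudo-expectation} is a unital completely positive map $A\to I(B)$ extending the identity of $B$; it is automatically a $B$-bimodule map. By Hamana \cite{Hamana}, $B'\cap I(B)=\C1$, and the identity is the only pseudo-expectation on $I(B)$. By Wittstock's theorems (\cite{Wittstock}, \cite[Exercise~8.6]{Paulsen}), a completely contractive $B$-bimodule map from a subbimodule of $A$ into $I(B)$ extends to such a map on $A$, and a completely bounded $B$-bimodule map $A\to I(B)$ is a linear combination of completely positive ones. The latter send $1$ into $B'\cap I(B)=\C1$, so we get:

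\begin{itemize}
\item[(P4)] Every completely bounded $B$-bimodule map $A\to I(B)$ is a linear combination of pseudo-expectations.
\end{itemize}

\section{Quasi-ascendant subgroups}\label{qa}

\begin{definition}
Let $H\leq G$. A subset $\D$ of $G$ is \emph{$H$-saturated} if $H\subseteq\D=\D^{-1}=H\D H$, and $g\in\D$ whenever $g^{-1}H_1g\subseteq\D$ for some subgroup $H_1$ of finite index in $H$. We say that $H$ is \emph{quasi-ascendant} in $G$ if $G$ is the only $H$-saturated subset.
\end{definition}

Recall that $H$ is \emph{commensurated} in $G$ if $[H:H\cap gHg^{-1}]<\infty$ for all $g\in G$.

\begin{proposition}\label{qa-examples}
Each of the following conditions implies that $H$ is quasi-ascendant in $G$.
\begin{itemize}
\item[(i)] There is a well-ordered increasing chain of subgroups $(K_\beta)$ from $H$ to $G$, with unions at limit ordinals, such that all $H$-orbits in each $K_{\beta+1}/K_\beta$ are finite. This holds if each $K_\beta$ is normal, or merely commensurated, in $K_{\beta+1}$.
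\item[(ii)] $G$ is FC-hypercentral.
\item[(iii)] For each $g\in G$, the group $H\cap gHg^{-1}$ has finite index in $H$ or in $gHg^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\D$ be $H$-saturated.

(i) For $g\in K_{\beta+1}$, the stabilizer $H_1$ of $gK_\beta$ has finite index in $H$, and $g^{-1}H_1g\subseteq K_\beta$. By induction, $\D$ contains every $K_\beta$.

(ii) Let $(F_\beta)$ be the upper FC-series of $G$ and put $K_\beta=F_\beta H$. A point of $K_{\beta+1}/K_\beta$ has the form $gK_\beta$ with $g\in F_{\beta+1}$, and $hgK_\beta=hgh^{-1}K_\beta$ takes finitely many values for $h\in H$. So (i) applies.

(iii) For each $g$, the definition gives $g\in\D$ or $g^{-1}\in\D$.
\end{proof}

The definition will be used through the following observation.

\begin{lemma}\label{partition}
Suppose that $\D=H\D H$ and $g^{-1}H_1g\subseteq\D$, where $[H:H_1]=n<\infty$. Then $HgH$ is a disjoint union of sets $\Delta_1,\dots,\Delta_n$ with $\Delta_iH=\Delta_i$ and $\Delta_i^{-1}\Delta_i\subseteq\D$.
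\end{lemma}

\begin{proof}
Write $H=\bigcup_ih_iH_1$. The sets $h_iH_1gH$ cover $HgH$ and have both properties. Remove from each of them the union of its predecessors.
\end{proof}

\section{Central vectors and reduced twisted crossed products}\label{crossed}

In the next two lemmas, $B$ is a simple unital $C^*$-algebra.

\begin{lemma}\label{separation}
Let $B\subseteq A$ be a unital inclusion, $V$ a $B$-subbimodule of $A$, $v\in B'\cap A$ and $\delta=\operatorname{dist}(v,V)$. There is a completely contractive $B$-bimodule map $\Psi\colon A\to I(B)$ with $\Psi(V)=0$ and $\Psi(v)=\delta1$.
\end{lemma}

\begin{proof}
It suffices to prove that $\delta\|b\|\leq\|bv+w\|$ for $b\in M_n(B)$ and $w\in M_n(V)$. For then $bv+w\mapsto\delta b$ is a well-defined completely contractive bimodule map on $Bv+V$, and we may extend it.

Let $\|b\|=1$, $0<t<1$ and $f=(b^*b-t)_+\neq0$. Some diagonal entry of $f^2$ is nonzero. Since $B$ is simple, there are finitely many columns $y_i\in M_{n,1}(B)$ with $\sum_iy_i^*f^2y_i=1$. Put $\kappa(x)=1/\max(x,t)$, $c_i=fy_i$ and $r_i=c_i^*\kappa(b^*b)b^*$. Then
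\[
\sum_ic_i^*c_i=1,\qquad\sum_ir_ibc_i=1,\qquad\sum_ir_ir_i^*\leq t^{-1}.
\]
Hence $\sum_ir_i(bv+w)c_i$ lies in $v+V$ and has norm at most $t^{-1/2}\|bv+w\|$. Let $t\to1$.
\end{proof}

A \emph{correspondence} over $B$ is a right Hilbert $B$-module with a unital left action of $B$ by adjointable operators.

\begin{lemma}\label{central}
Let $Y$ be a correspondence over $B$ admitting a nonzero bounded $B$-bimodule map $\Phi\colon Y\to I(B)$. Then there is a nonzero $\zeta\in Y$ with $b\zeta=\zeta b$ for all $b\in B$.
\end{lemma}

\begin{proof}
Assume that $\|\Phi\|=1$. Applying $\Phi$ to the vectors $y(\langle y,y\rangle+\varepsilon)^{-1/2}$, which have norm at most $1$, gives $\Phi(y)^*\Phi(y)\leq\langle y,y\rangle$.

Let $L$ be the algebra of adjointable operators on $Y\oplus B$. It contains $B$ diagonally, and it contains $Y$ isometrically as a subbimodule, with $y$ acting by $(z,b)\mapsto(yb,0)$. For $n\geq1$, apply Lemma~\ref{separation} to
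\[
A=I(B)\oplus L,\qquad v=(n1,0),\qquad V=\{(n\Phi(y),y):y\in Y\}.
\]
By (P4), the map $z\mapsto\Psi(z,0)$ is a multiple of the identity of $I(B)$, so $\Psi(z,0)=\delta z/n$. Therefore $\Psi(0,y)=-\delta\Phi(y)$, and $\delta\leq1$ because $\Psi$ is contractive. So there is $y_n\in Y$ with $\max(n\|1-\Phi(y_n)\|,\|y_n\|)\leq1+1/n$. In particular,
\begin{equation}\label{approx}
\limsup_n\|y_n\|\leq1\quad\text{and}\quad\Phi(y_n)\to1.
\end{equation}
Every sequence satisfying \eqref{approx} is Cauchy, since the parallelogram law gives
\[
0\leq\langle y_m-y_n,y_m-y_n\rangle\leq2\|y_m\|^2+2\|y_n\|^2-\Phi(y_m+y_n)^*\Phi(y_m+y_n).
\]
Let $\zeta=\lim y_n$, so that $\Phi(\zeta)=1$. For a unitary $u\in B$, the sequence $\zeta,u\zeta u^*,\zeta,u\zeta u^*,\dots$ also satisfies \eqref{approx}. Hence $u\zeta u^*=\zeta$.
\end{proof}

Consider now a twisted action of $G$ on a unital $C^*$-algebra $C$, and let $u(g)$ denote the canonical unitaries of $C\rtimes_rG$. For normal $H$, the equivalence of (i) and (ii) below is part of \cite[Theorem~5.3]{BO}.

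\begin{theorem}\label{crossed-thm}
Let $H$ be quasi-ascendant in $G$, and put $B=C\rtimes_rH$ and $A=C\rtimes_rG$. The following are equivalent:
\begin{itemize}
\item[(i)] $B\subseteq A$ is $C^*$-irreducible.
\item[(ii)] $B$ is simple and $B'\cap A=\C1$.
\item[(iii)] $B$ is simple and $E_H$ is the only pseudo-expectation.
\item[(iv)] Every closed $B$-subbimodule $V$ of $A$ with $E_H(V)\neq0$ contains $1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) is \cite[Remark~3.8]{Rordam}.

(ii) $\Longrightarrow$ (iii): Let $\Phi$ be a pseudo-expectation and put $\D=H\cup\{g:\Phi(u(g))=0\}$. Clearly $\D=\D^{-1}=H\D H$, and it suffices to show that $\D$ is $H$-saturated. Let $g\notin H$ satisfy $g^{-1}H_1g\subseteq\D$ with $[H:H_1]=n$, and take $\Delta_1,\dots,\Delta_n$ from Lemma~\ref{partition}. Let $Y_0$ be the closed span of the spaces $u(s)C$, $s\in HgH$. It is a $B$-bimodule.

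Write an element $y$ of the algebraic span as $\sum_iy_i$, with $y_i$ supported on $\Delta_i$. Then $\Phi(y_i^*y_i)=E_H(y_i^*y_i)$, and $E_H(y_i^*y_j)=0$ for $i\neq j$. Thus
\[
\Phi(y)^*\Phi(y)\leq\Phi(y^*y)\leq n\sum_i\Phi(y_i^*y_i)=nE_H(y^*y).
\]
So $\Phi|_{Y_0}$ extends to a bounded bimodule map on the correspondence $Y$ obtained by completing $Y_0$ for the inner product $\langle y,z\rangle=E_H(y^*z)$.

Suppose that $\Phi(u(g))\neq0$, and let $\zeta\in Y$ be given by Lemma~\ref{central}. As $s$ runs through representatives of $HgH/H$, the vectors $u(s)$ form an orthonormal basis of $Y$. Hence $sH\mapsto\|\langle u(s),\zeta\rangle\|$ is a nonzero function on $HgH/H$ vanishing at infinity. It is constant, because for $h\in H$ we have
\[
\langle u(h)u(s),\zeta\rangle=\langle u(s),u(h)^*\zeta\rangle=\langle u(s),\zeta\rangle u(h)^*.
\]
So $HgH/H$ is finite and $\zeta\in Y_0$. Then $\zeta$ is a nonzero element of $B'\cap A$ with $E_H(\zeta)=0$, contrary to (ii). Thus $g\in\D$.

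(iii) $\Longrightarrow$ (iv): Apply Lemma~\ref{separation} with $v=1$. By (P4) we have $\Psi=\delta E_H$, and $\Psi(V)=0$ forces $\delta=0$.

(iv) $\Longrightarrow$ (i): Since $E_H$ is faithful, (iv) applies to any nonzero closed ideal of an intermediate $C^*$-algebra.
\end{proof}

\section{$C^*$-irreducibility and the relative Kleppner condition}\label{twisted}

\begin{theorem}\label{main-positive}
Let $H$ be quasi-ascendant in $G$ and let $\sigma$ be a two-cocycle on $G$. Then $(H\leq G,\sigma)$ is $C^*$-irreducible if and only if $(H,\sigma)$ is $C^*$-simple and the relative Kleppner condition holds.

Moreover, $C_r^*(H,\sigma)\subseteq C_r^*(G,\sigma)$ has the relative Dixmier property if and only if these equivalent conditions hold and $(H,\sigma)$ has the unique trace property.
\end{theorem}

\begin{proof}
Write $B\subseteq A$ for the inclusion. The first assertion is Theorem~\ref{crossed-thm} with $C=\C$, combined with \cite[Proposition~4.3]{BO}. The relative Dixmier property implies $C^*$-irreducibility by \cite[Proposition~3.12]{Rordam}, and it clearly implies that $B$ has only one tracial state.

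Conversely, assume that $B$ is simple with a unique tracial state and that the relative Kleppner condition holds. Let $\mathcal C$ be a minimal nonempty weak$^*$-compact convex set of states on $A$ that is invariant under conjugation by $\mathcal U(B)$. We claim that $\mathcal C=\{\tau\}$.

For $g\in G$, the states in $\mathcal C$ agreeing with $\tau$ on the $B$-bimodule $\overline{\operatorname{span}}\,\lambda_\sigma(HgH)$ form a closed convex invariant set. This set is therefore empty or equal to $\mathcal C$. Let $\D$ consist of those $g$ for which it equals $\mathcal C$. Then $\D=\D^{-1}=H\D H$. By \cite{HZ}, $B$ has the Dixmier property. Averaging finitely many elements of $B$ in succession and using compactness, we find a state in $\mathcal C$ that agrees with $\tau$ on $B$. Thus $H\subseteq\D$.

Let $g\notin H$ satisfy $g^{-1}H_1g\subseteq\D$ with $[H:H_1]=n$, and take $\Delta_1,\dots,\Delta_n$ from Lemma~\ref{partition}. For $\varphi\in\mathcal C$, the unitaries $\lambda_\sigma(s)$, $s\in\Delta_i$, are orthonormal in $L^2(A,\varphi)$. By Bessel's inequality, the function $f_\varphi(s)=\varphi(\lambda_\sigma(s))$ has norm at most $\sqrt n$ in $\ell^2(HgH)$. The set $\{f_\varphi:\varphi\in\mathcal C\}$ is closed and convex, and it is invariant under the isometries induced by conjugation by $\lambda_\sigma(H)$. Its unique element $f$ of least norm therefore satisfies
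\[
f(s)=\widetilde\sigma(h,s)f(hsh^{-1})\qquad(h\in H,\ s\in HgH).
\]
If $f(s)\neq0$, then $s$ has a finite $H$-conjugacy class and $\widetilde\sigma(h,s)=1$ whenever $h\in H$ commutes with $s$. As $s\neq e$, this is impossible. So $f=0$ and $g\in\D$. Hence $\D$ is $H$-saturated, $\D=G$, and the claim follows.

Now write $\omega\in A^*$ as a linear combination of states $\varphi_1,\dots,\varphi_4$. The closed convex hull of the $\mathcal U(B)$-orbit of $(\varphi_1,\dots,\varphi_4)$ contains a minimal compact convex invariant set. Its four projections are minimal, so it is $\{(\tau,\dots,\tau)\}$. Thus $\omega(1)\tau$ lies in the weak$^*$-closed convex hull of the orbit of $\omega$. By the Hahn--Banach theorem, $\tau(a)1$ lies in the closed convex hull of the orbit of $a$, for every $a\in A$.
\end{proof}

\begin{corollary}\label{FCH}
Suppose that $H$ is any subgroup of an FC-hypercentral group $G$. More generally, suppose that $H$ is quasi-ascendant in $G$, and is FC-hypercentral or $C^*$-simple. Then for $(H\leq G,\sigma)$, the relative Kleppner condition, $C^*$-irreducibility and the relative Dixmier property are all equivalent.
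\end{corollary}

\begin{proof}
FC-hypercentrality passes to subgroups, so the first case is contained in the second by Proposition~\ref{qa-examples}. Under the relative Kleppner condition, $(H,\sigma)$ is $C^*$-simple with the unique trace property, by \cite[Theorem~3.1]{FCH} or \cite[Corollaries~4.5 and~5.3]{BK}. Apply Theorem~\ref{main-positive}.
\end{proof}

\begin{example}
Let $G=(\Z^2\times\Z^2)\rtimes\Z_2$, with $\Z_2$ exchanging the factors, and let $H=\Z^2\times\{0\}$. Then $H$ meets its other conjugate trivially. For $\theta,\gamma\in\R$, the flip-invariant bicharacter
\[
((x,y),(x',y'))\mapsto\exp\big(\pi i\theta(x\wedge x'+y\wedge y')+\pi i\gamma(x\wedge y'+y\wedge x')\big)
\]
extends to a two-cocycle $\sigma$ on $G$. Elements outside $\Z^2\times\Z^2$ have infinite $H$-conjugacy classes, and $\lambda_\sigma(x,y)$ commutes with $\lambda_\sigma(H)$ exactly when $\theta x+\gamma y\in\Z^2$. So $(H\leq G,\sigma)$ is $C^*$-irreducible if and only if $1,\theta,\gamma$ are linearly independent over $\mathbb Q$.
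\end{example}

The last assertion of \cite[Theorem~6.2]{BO}, on intermediate algebras, extends as follows.

\begin{proposition}\label{galois}
Let $H$ be commensurated in $G$, and suppose that $(H\cap gHg^{-1}\leq G,\sigma)$ is $C^*$-irreducible for all $g\in G$. Then every $C^*$-algebra between $C_r^*(H,\sigma)$ and $C_r^*(G,\sigma)$ equals $C_r^*(\Gamma,\sigma)$ for a unique group $\Gamma$ between $H$ and $G$.
\end{proposition}

\begin{proof}
Let $P$ be an intermediate algebra and $\Gamma=\{g:\lambda_\sigma(g)\in P\}$. Suppose that $x\in P$ has a nonzero Fourier coefficient at $g$. The group $L=H\cap gHg^{-1}$ is commensurated in $G$, and $V=P\lambda_\sigma(g)^*$ is a closed $C_r^*(L,\sigma)$-bimodule with $E_L(V)\neq0$. By Theorem~\ref{crossed-thm}, $1\in V$, that is, $g\in\Gamma$. Hence $x=E_\Gamma(x)\in C_r^*(\Gamma,\sigma)$. Uniqueness is clear.
\end{proof}

\begin{remark}
Here it does not suffice that $(H\leq G,\sigma)$ be $C^*$-irreducible. Let $V=\Z_2^2$, and let $F=\F_2$ act on the dual group $\widehat V$ through a surjection onto its affine group, the symmetric group on four points. Affine maps send characters to characters up to sign, so $C(\widehat V)\rtimes_rF=C_r^*(G,\sigma)$ with $G=V\rtimes F$. Let $H=V\rtimes F'$, where $F'$ is the preimage of a cyclic group of order four. There are three groups between $H$ and $G$. Cutting down by a minimal projection of $C(\widehat V)$ identifies the inclusion with the $4\times4$ matrices over $C_r^*(K)\subseteq C_r^*(K')$, where $K$ is the kernel of the action and $K'$ is a point stabilizer. By \cite[Theorem~6.2]{BO}, it is $C^*$-irreducible and has six intermediate algebras.
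\end{remark}

\section{Groups associated with trees}\label{trees}

From now on all cocycles are trivial. Let $\mathcal N$ be the set of nonempty finite sequences of natural numbers, ordered by extension. A \emph{tree on $\mathbb N$} is a subset $T\subseteq\mathcal N$ closed under nonempty initial segments. It is \emph{well-founded} if it contains no infinite chain. We will attach to $T$ an action on a group $C^*$-algebra which is strongly minimal exactly when $T$ is well-founded.

\subsection*{The base group}
Let $M_0$ be the right-angled Artin group with generators $a_{s,n}$ ($s\in\mathcal N$, $n\in\Z$), where $a_{s,n}$ and $a_{t,n'}$ commute if $s$ and $t$ are comparable or equal. Let $\theta$ be the automorphism $a_{s,n}\mapsto a_{s,n+1}$, and put $S_0=\langle\theta\rangle$. For $J\subseteq\mathcal N$, let $\rho_J$ be the retraction of $M_0$ killing the generators with $s\notin J$, and let $\Lambda_J$ be its range. Then $\Lambda_J$ is free abelian if $J$ is a chain, and $\Lambda_{\{s,t\}}=\Lambda_s*\Lambda_t$ if $s,t$ are incomparable. For $m\geq1$, let $\chi_m\colon M_0\to\Z$ be the $\theta$-invariant homomorphism sending $a_{s,n}$ to $1$ if $s$ has length $m$, and to $0$ otherwise.

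Each nontrivial $\gamma\in M_0$ survives in a finite quotient of $M_0\rtimes S_0$. Indeed, it survives when we kill the generators with $s$ outside a large finite set and reduce $n$ modulo a large integer $q$, also imposing $\theta^q=1$. The resulting group is a finite extension of a finitely generated right-angled Artin group, so it is finitely presented and residually finite. Taking products, we obtain finite groups $Q_{0,l}$ ($l\geq1$) with actions of $S_0$, and equivariant homomorphisms $M_0\to Q_{0,l}$, such that each nontrivial element survives for all large $l$.

\subsection*{A tower of wreath products}
Put $R=\Z[1/2]$. For $m\geq1$, let $k=k_m=2^m$ and
\[
W_m=\{w\in\GL_k(R):w\equiv1\bmod3\}.
\]
Let $r_m$ be the matrix of the cyclic permutation $\ee_j\mapsto\ee_{j+1}$ of the standard basis, and let $d_m=\operatorname{diag}(4,4^2,\dots,4^k)\in W_m$. Put
\[
S_m=\langle d_m,r_m\rangle,\qquad S=\bigoplus_{m\geq0}S_m.
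\]
We define recursively groups $M_m$ and finite groups $Q_{m,l}$, with actions of $S$ that are trivial on $S_n$ for $n>m$, and equivariant homomorphisms $M_m\to M_{m-1}$ and $M_m\to Q_{m,l}$. We regard each $\chi_n$ as defined on $M_m$ through $M_0$.

Let $m\geq1$. Put $Q_m=Q_{m-1,m}$, and let $Y_m$ be the finite set of bijections $y\colon Q_m\to\{1,\dots,|Q_m|\}$. The group $Q_m\rtimes S$ acts on $Q_m$ by left translations and automorphisms, and hence on $Y_m$ by $(xy)(q)=y(x^{-1}q)$. So $M_{m-1}$ acts on $Y_m$. Inside the wreath product $\GL_k(R)^{Y_m}\rtimes M_{m-1}$, set
\[
M_m=\{wx:x\in M_{m-1},\ w(y)\in W_m\,r_m^{\chi_m(x)}\text{ for all }y\in Y_m\}.
\]
For $n<m$, the group $S_n$ acts on the wreath product through its actions on $Y_m$ and $M_{m-1}$. The group $S_m$ acts by conjugation with constant functions. These actions commute and preserve $M_m$. Let $M_m\to M_{m-1}$ be the map $wx\mapsto x$, and let
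\[
Q_{m,l}=\GL_k(\Z/3^l\Z)^{Y_m}\rtimes(Q_m\times Q_{m-1,l}),
\]
where the action on $Y_m$ is through $Q_m$. The action of $S$ on $Q_{m,l}$ is defined in the same way, and $M_m\to Q_{m,l}$ is the obvious reduction. By induction, each nontrivial element of $M_m$ survives in $Q_{m,l}$ for all large $l$.

Define $u_m\in W_m^{Y_m}$ by
\[
u_m(y)\ee_1=\ee_1+3y(e)\ee_k,\qquad u_m(y)\ee_j=\ee_j\quad(j\neq1).
\]
It is fixed by $S_n$ for $n\neq m$. Let $M$ be the set of $g=(g_m)_{m\geq0}\in\varprojlim M_m$ such that
\begin{equation}\label{tail}
g_m=u_m\,g_{m-1}\,u_m^{-1}\quad\text{for all sufficiently large }m,
\end{equation}
the product being taken in the wreath product. Then $M$ is a countable $S$-invariant subgroup of $\varprojlim M_m$. For $n<m$, the map $M_{m-1}\to M_n\to Q_{n,m}$ factors through $Q_m$. Consequently,
\begin{equation}\label{survive}
\text{if $g\in M\setminus\{e\}$, then $g_{m-1}$ is nontrivial in $Q_m$ for all large $m$.}
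\end{equation}

Whenever $\GL_k(R)$ acts on a set $Z$, the group $M_m\rtimes S$ acts on $Z\times Y_m$. Here $wx(z,y)=(w(xy)z,xy)$, the group $S_m$ acts on the first coordinate, and the other $S_n$ act on the second. It also acts on the maps $Y_m\to Z$, through their graphs. We view these as actions of $M\rtimes S$.

Finally, put $I=\Z^2$ and, for a tree $T$ on $\mathbb N$,
\[
M(T)=\{g\in M:g_0\in\Lambda_T\},\qquad N(T)=\bigoplus_IM(T),\qquad\Sigma=\bigoplus_IS.
\]
The sum over $I$ serves only to make the subgroup in Section~\ref{general} finitely generated.

\begin{proposition}\label{wf}
If $T$ is well-founded, then the action of $\Sigma$ on $C_r^*(N(T))$ is strongly minimal.
\end{proposition}

\begin{proof}
We use two countable families of compact metrizable spaces $X_\nu$ with closed subsets $Z_\nu$. In both, $N(T)\rtimes\Sigma$ acts through the coordinate $i\in I$.
\begin{itemize}
\item For $\nu=(i,m)$ with $m\geq1$, let $X_\nu=\mathbb P(\R^{k_m})\times Y_m$. Let $Z_\nu$ be the union of the sets $Z_\nu^j=\{[\ee_j]\}\times Y_m$, $1\leq j\leq k_m$.
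\item For $\nu=(i,p)$, where $p=\{s,t\}$ is an incomparable pair in $T$, let $X_\nu$ be the compactified Bass--Serre tree of $\Lambda_s*\Lambda_t$, on which $M_0\rtimes S_0$ acts through $\rho_p$. Let $Z_\nu=\{v_s,v_t\}$ consist of the vertices with stabilizers $\Lambda_s$ and $\Lambda_t$.
\end{itemize}
Each $Z_\nu$ is $\Sigma$-invariant. Moreover, there is $\alpha_\nu\in\Sigma$ such that $\alpha_\nu^nx$ converges to a point of $Z_\nu$ for every $x\in X_\nu$. In the first case take $d_m$ in coordinate $i$. In the second take $\theta$: its orbits on the edges at $v_s$ and $v_t$ are infinite, except for the edge joining them. Put $X=\prod_\nu X_\nu$.

Let $a\in C_r^*(N(T))$ be positive and not $\Sigma$-full. We must show that $a=0$. The states on $C(X)\rtimes_rN(T)$ vanishing on the orbit of $a$ form a nonempty closed $\Sigma$-invariant face $\mathcal F$ of the state space.

\emph{Step 1: a pure state.} Let $\psi\in\mathcal F$. By dominated convergence, the measure of any cluster point of $(\psi\circ\alpha_\nu^{-n})_n$ is carried by $\{x:x_\nu\in Z_\nu\}$. It is also carried by every set $\{x:x_{\nu'}\in Z_{\nu'}\}$ that carries $\mu_\psi$. By iteration and compactness, the states in $\mathcal F$ whose measure is carried by $\prod_\nu Z_\nu$ form a nonempty closed face. Let $\psi$ be an extreme point of this face, and put $\mu=\mu_\psi$.

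The state $\psi$ is pure. In its GNS representation, the spectral projection of an $N(T)$-invariant Borel subset of $X$ lies in the commutant, so it is $0$ or $1$. Applying this to saturations, we get:
\begin{itemize}
\item[($*$)] If finitely many closed subsets of $X$ together carry $\mu$, and no $N(T)$-orbit meets two of them, then one of them carries $\mu$.
\end{itemize}

\emph{Step 2: the Bass--Serre coordinates.} Fix $i\in I$. The vertices $v_s$ and $v_t$ lie in different orbits. So ($*$) gives, for each pair $p$, an element $\omega(p)\in p$ with $x_{i,p}=v_{\omega(p)}$ almost everywhere. Let $X^{(i)}$ be the closed set of full measure on which these equalities hold for all $p$. The set
\[
J=\{s\in T:\omega(p)=s\text{ for every incomparable pair }p\ni s\}
\]
is a chain, hence finite. Let $m_i$ bound the lengths of its elements.

Suppose that $g\in N(T)$ maps some point of $X^{(i)}$ into $X^{(i)}$, and put $\gamma=g(i)_0\in\Lambda_T$. Then $\rho_p(\gamma)\in\Lambda_{\omega(p)}$ for all $p$. So $\rho_t(\gamma)=e$ for all $t\notin J$, and therefore $\chi_m(\gamma)=0$ for $m>m_i$.

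\emph{Step 3: the projective coordinates.} For such $g$ and $m$ we have $g(i)_m=wx$ with $w\in W_m^{Y_m}$. A matrix in $W_m$ has nonzero diagonal entries, so it cannot send $[\ee_j]$ to $[\ee_{j'}]$ with $j'\neq j$. Thus no orbit meets two of the sets $\{x\in X^{(i)}:x_{i,m}\in Z_{i,m}^j\}$. By ($*$), for each $i$ and each $m>m_i$ there is a single $j$ with $x_{i,m}\in Z_{i,m}^j$ almost everywhere.

\emph{Step 4: approaching the trace.} Let $\mathcal E\subseteq N(T)\setminus\{e\}$ be finite, and let $I_0\subseteq I$ be a finite set containing the supports of its elements. By \eqref{tail} and \eqref{survive}, we can choose $m>\max_{i\in I_0}m_i$ with the following property: whenever $g\in\mathcal E$ and $g(i)\neq e$, we have $g(i)_m=u_mxu_m^{-1}$ for an $x\in M_{m-1}$ whose image $\bar x\in Q_m$ is nontrivial.

Translate $\psi$ by suitable powers of $r_m$ in the coordinates $i\in I_0$. This gives $\psi'\in\mathcal F$ whose measure is carried by the closed set $Z'$ of points with $(i,m)$-coordinate in $Z_{i,m}^1$ for all $i\in I_0$. Now
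\[
u_mxu_m^{-1}([\ee_1],y)=\big([\ee_1+3(y(\bar x^{-1})-y(e))\ee_{k_m}],\,xy\big),
\]
and $y(\bar x^{-1})\neq y(e)$ because $y$ is injective. Hence $gZ'\cap Z'=\emptyset$ for all $g\in\mathcal E$, and $\psi'(\lambda(g))=0$ by (P3).

As $\mathcal E$ was arbitrary, $\tau$ is a weak$^*$-limit of restrictions of states in $\mathcal F$. So $\tau(a)=0$, and $a=0$.
\end{proof}

Along an infinite branch, no $\chi_m$ vanishes. The alternatives in Step~3 can then be superposed within one irreducible representation.

\begin{proposition}\label{branch}
Let $b$ be the tree of nonempty initial segments of an infinite sequence. Then $C_r^*(M(b))$ has an $S$-invariant pure state.
\end{proposition}

\begin{proof}
For $m\geq1$ and $k=k_m$, let $f_j=r_m^{j-1}f_1$ be the complete flag in $\R^k$ given by the ordered basis $\ee_j,\dots,\ee_k,\ee_1,\dots,\ee_{j-1}$. Regard $f_j$ as a constant map from $Y_m$ to the set of flags. The countable set $\Omega_m=\bigcup_jW_m^{Y_m}f_j$ is invariant under $M_m\rtimes S$. In $\ell^2(\Omega_m)$ consider the unit vectors
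\[
\xi_m=\frac1{\sqrt k}\sum_{j=1}^k\delta_{f_j},\qquad\eta_m=\frac1{\sqrt{k-1}}\sum_{j=2}^k\delta_{f_j}.
\]
The group $S$ permutes the $f_j$, so it fixes $\xi_m$. For $j\geq2$, the vector $\ee_k$ precedes $\ee_1$ in the basis defining $f_j$, so $u_m$ fixes $f_j$. Hence every element $u_mxu_m^{-1}$ of $M_m$ with $x\in M_{m-1}$ fixes $\eta_m$. By \eqref{tail}, we obtain a unitary representation $\pi(g)=\bigotimes_mg_m$ of $M(b)$ on
\[
\mathcal H=\bigotimes_{m\geq1}(\ell^2(\Omega_m),\eta_m).
\]

Let $b_m$ consist of the first $m$ elements of $b$, and let $L_m$ be the preimage in $M_m$ of the abelian group $\Lambda_{b_m}$. As $\chi_n$ vanishes on $L_m$ for $n>m$, we may embed $L_m$ in $M(b)$ by imposing $g_n=u_ng_{n-1}u_n^{-1}$ for all $n>m$. The groups $L_m$ then increase to $M(b)$. The subspaces
\[
\mathcal H_m=\ell^2(\Omega_1\times\dots\times\Omega_m)\otimes\eta_{m+1}\otimes\eta_{m+2}\otimes\cdots
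\]
increase and have dense union, and $L_m$ acts on $\mathcal H_m$ by the permutation representation. We claim that this representation is irreducible and weakly contained in the regular one.

Put $o=(f_1,\dots,f_1)\in\Omega_1\times\dots\times\Omega_m$. Any point has the form $(w_nr_n^{j_n}f_1)_{n\leq m}$ with $w_n\in W_n^{Y_n}$. Choose $g_0\in\Lambda_{b_m}$ with $\chi_n(g_0)=j_n$ for $1\leq n\leq m$, and put $g_n=w_nr_n^{j_n}g_{n-1}$ for these $n$. This element of $L_m$ sends $o$ to the given point, so the action is transitive.

The stabilizer $P$ of $o$ consists of the elements for which each $g_ng_{n-1}^{-1}$, $1\leq n\leq m$, takes upper triangular values. It is solvable, which gives the weak containment. For $n\leq m$ and any upper unitriangular $w\in W_n$, the group $P$ contains the element with $g_{n-1}=e$ and $g_n=\dots=g_m=w$, viewed as a constant function. Every finite-index subgroup of the group of these matrices $w$ is Zariski dense in the full upper unitriangular group, which fixes no flag other than $f_1$. So all $P$-orbits other than $\{o\}$ are infinite. The cyclic vector $\delta_o$ therefore spans the space of $P$-invariant vectors, and the representation is irreducible.

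It follows that $\pi$ extends to $C_r^*(M(b))$. It is irreducible, because an operator in its commutant has scalar compression to each $\mathcal H_m$. Since $\langle\xi_m,\eta_m\rangle=(1-2^{-m})^{1/2}$, the product $\xi=\bigotimes_m\xi_m$ converges in $\mathcal H$. The associated pure state is given by
\[
\varphi(\lambda(g))=\prod_{m\geq1}\langle g_m\xi_m,\xi_m\rangle,
\]
and each factor is $S$-invariant.
\end{proof}

\section{$C^*$-irreducibility for arbitrary subgroups}\label{general}

We first replace $\Sigma$ by a finitely generated group, using the embedding trick of B.~H.~Neumann and H.~Neumann \cite{NN}. The group $S^I\rtimes\operatorname{Sym}(I)$ acts on each $N(T)$. Let $\beta_1$ be the permutation $(i,j)\mapsto(i+1,j)$ of $I=\Z^2$. Let $\beta_2$ send $(0,j)$ to $(0,j+1)$ and fix all other points. Enumerate $S$ as $(\alpha_i)_{i\in\Z}$, and define $\beta_3\in S^I$ by $\beta_3(i,j)=\alpha_i$ for $j\geq0$ and $\beta_3(i,j)=e$ for $j<0$. The commutator of $\beta_3$ and $\beta_1^i\beta_2\beta_1^{-i}$ equals $\alpha_i$ at $(i,0)$ and is trivial elsewhere. As $\langle\beta_1,\beta_2\rangle$ is transitive on $I$, the group $\langle\beta_1,\beta_2,\beta_3\rangle$ contains $\Sigma$.

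Let $H=\F_3$ act through $\beta_1,\beta_2,\beta_3$, and put
\[
G(T)=N(T)\rtimes H,\qquad G=G(\mathcal N).
\]
The kernel $K$ of $H\to S^I\rtimes\operatorname{Sym}(I)$ is nontrivial, since $\beta_2$ commutes with $\beta_1\beta_2\beta_1^{-1}$.

\begin{proposition}\label{reduction}
The inclusion $H\leq G(T)$ is $C^*$-irreducible if and only if $T$ is well-founded.
\end{proposition}

\begin{proof}
Suppose that $T$ is well-founded, and let $a\in C_r^*(G(T))$ be positive and nonzero. We average over the kernel of the action, as in \cite{Amrutam}. For $k\in K$, $n\in N(T)$ and $h\in H$ we have $k(nh)k^{-1}=n(khk^{-1})$. So (P2) shows that $E_{N(T)}(a)$ lies in the closed convex hull of the $K$-orbit of $a$. This element is $H$-full by Proposition~\ref{wf}. Hence $a$ is $H$-full, and (P1) applies.

Suppose that $T$ contains an infinite branch $b$, and let $\varphi$ be given by Proposition~\ref{branch}. A pure state on a $C^*$-algebra other than $\C$ is not faithful. So the product state $\bigotimes_I\varphi$ on $C_r^*(N(b))=\bigotimes_IC_r^*(M(b))$ is $H$-invariant and not faithful. The same holds for its composition with $E_{N(b)}$, which is a state on $C_r^*(G(T))$. A nonzero positive element on which it vanishes is not $H$-full.
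\end{proof}

The groups between $H$ and $G$ form a closed subset of $2^G$. A coanalytic set is \emph{complete} if every coanalytic subset of a zero-dimensional Polish space is a continuous preimage of it. Such a set is not Borel. The standard example is the set of well-founded trees \cite[Sections~27.A and~32.B]{Kechris}.

\begin{theorem}\label{main-negative}
The countable group $G$ and its subgroup $H\simeq\F_3$ have the following properties.
\begin{itemize}
\item[(i)] The set of groups $\Gamma$ between $H$ and $G$ for which $H\leq\Gamma$ is $C^*$-irreducible is complete coanalytic. In particular, it is not Borel.
\item[(ii)] $H\leq\langle H,\mathcal E\rangle$ is $C^*$-irreducible for every finite $\mathcal E\subseteq G$, but $H\leq G$ is not.
\item[(iii)] Every group between $H$ and $G$ is $C^*$-simple and icc relatively to $H$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Consider the pairs $(\Gamma,a)$ where $a\in C_r^*(G)$ is positive of norm one, the Fourier coefficients of $a$ vanish off $\Gamma$, and $a$ is not $H$-full. They form a closed subset of a Polish space. By (P1), its projection is the complement of our set, which is therefore coanalytic.

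An element $\gamma\in M_0$ lies in $\Lambda_T$ if and only if $\rho_T(\gamma)=\gamma$, and this depends only on the intersection of $T$ with a finite set. So $T\mapsto G(T)$ is continuous. Completeness now follows from Proposition~\ref{reduction}.

(ii) The set $\mathcal E$ lies in $G(T)$ for some finite tree $T$, whereas $\mathcal N$ is not well-founded.

(iii) By (ii), an intermediate group is a directed union of groups with these two properties, and both pass to directed unions.
\end{proof}

\begin{remark}
The relative icc condition and the Powers averaging criterion for $C^*$-simplicity \cite{Haa,Ken} only quantify over countably many finite data, so they define Borel sets. The same is true of any further condition of this type. It remains true for some conditions that quantify over subgroups. For instance, consider the groups $\Gamma$ having an amenable subgroup that meets all $H$-conjugates of some finite subset of $G\setminus\{e\}$. They form a $\sigma$-compact set, because the amenable subgroups of $G$ form a compact set. By Theorem~\ref{main-negative}, no countable combination of such conditions characterizes $C^*$-irreducibility.
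\end{remark}

To pass to finitely presented groups we use amalgams.

\begin{lemma}\label{amalgam}
Let $L\leq\Gamma\leq P$ be countable groups and put $\Gamma'=P*_\Gamma(\Gamma\times\F_2)$. Then $L\times\F_2\leq\Gamma'$ is $C^*$-irreducible if and only if $L\leq\Gamma$ is.
\end{lemma}

\begin{proof}
If $D$ is a nonsimple intermediate algebra for $L\leq\Gamma$, then $D\otimes C_r^*(\F_2)$ is one for $L\times\F_2\leq\Gamma'$.

Conversely, suppose that $L\leq\Gamma$ is $C^*$-irreducible. Let $X$ be the compactified Bass--Serre tree of $\Gamma'$, and let $v$ be the vertex corresponding to $\Gamma\times\F_2$. Fix $z\in\F_2\setminus\{e\}$. Then $\langle z\rangle$ acts freely on the edges at $v$, so $z^nx\to v$ for all $x\in X$. Hence, for every state $\psi$ on $C(X)\rtimes_r\Gamma'$, each cluster point of $(\psi\circ\operatorname{Ad}\lambda(z^{-n}))_n$ has measure $\delta_v$. By (P3), $\lambda(z^{-n}gz^n)\to0$ weakly in $C_r^*(\Gamma')$ for every $g\notin\Gamma\times\F_2$.

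Let $a\in C_r^*(\Gamma')$ be positive and nonzero. By Mazur's theorem, suitable averages over $\langle z\rangle$ make $a-E_{\Gamma\times\F_2}(a)$ arbitrarily small, and they do not change $E_\Gamma(a)$. Averaging further by (P2), we see that $E_\Gamma(a)$ lies in the closed convex hull of the $\F_2$-orbit of $a$. As $E_\Gamma(a)$ is $L$-full, $a$ is $(L\times\F_2)$-full.
\end{proof}

We need Higman's embedding theorem \cite{Higman} in its uniform version \cite[Theorem~2.2]{Chiodo}: there is an algorithm which, given a countably generated recursive presentation, produces a finite presentation and an explicit embedding of the first group into the second. We also recall that there is a uniformly computable sequence of trees $(T_n)$ for which $\{n:T_n\text{ is well-founded}\}$ is $\Pi^1_1$-complete \cite[Chapter~16]{Rogers}.

\begin{theorem}\label{main-fp}
Consider pairs consisting of a finite presentation of a group $\Gamma$ and a finite list of words generating a subgroup $L$. The set of pairs for which $L\leq\Gamma$ is $C^*$-irreducible is $\Pi^1_1$-complete. In particular, it is not arithmetical. Hardness holds already for pairs with $L\simeq\F_3\times\F_2\times\F_2$.
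\end{theorem}

\begin{proof}
For $x\in\mathbb Q(i)[\Gamma]$ we have $\|x\|=\lim_n\tau((x^*x)^n)^{1/2n}$, so the reduced norm is arithmetical in the presentation. A positive element $c$ is invertible if and only if $\|q1-c\|<q$ for some rational $q>0$. By (P1), $C^*$-irreducibility fails exactly when there is a sequence $(x_n)$ in $\mathbb Q(i)[\Gamma]$ with $\|x_{n+1}-x_n\|\leq2^{-n}$ whose limit $x$ is nonzero and such that $x^*x$ is not $L$-full. These conditions are arithmetical in the sequence. So our set is $\Pi^1_1$.

For hardness, note that the construction of $G$ is effective. The group $M_0$ has solvable word problem. The groups $Q_{0,l}$ can be found by searching through the finite quotients of the finitely presented residually finite groups described in Section~\ref{trees}. All later data are given by explicit formulas involving matrices over $R$ and finite sets. An element of $M$ is specified by an index $m$ and an element $g_m\in M_m$ with $\chi_n(g_m)=0$ for all $n>m$, continued by the formula in \eqref{tail}. Choosing the enumeration of $S$ computably, we find that $G$ is a computable group, and that membership in $G(T_n)$ is decidable uniformly in $n$.

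Embed $G$ explicitly in a finitely presented group $P$, and put
\[
\Gamma_n'=P*_{G(T_n)}(G(T_n)\times\F_2).
\]
This group is obtained from $P*\F_2$ by making $\F_2$ commute with $G(T_n)$. So it is finitely generated and recursively presented, uniformly in $n$. Compute an embedding of $\Gamma_n'$ in a finitely presented group $P_n$, and put
\[
\Gamma_n=P_n*_{\Gamma_n'}(\Gamma_n'\times\F_2),\qquad L_n=H\times\F_2\times\F_2.
\]
Since $\Gamma_n'$ is finitely generated, we can compute from $n$ a finite presentation of $\Gamma_n$ and words generating $L_n$. By two applications of Lemma~\ref{amalgam} and by Proposition~\ref{reduction}, $L_n\leq\Gamma_n$ is $C^*$-irreducible if and only if $T_n$ is well-founded.
\end{proof}

\end{document}
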